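\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\setlist[enumerate,2]{label=(\alph*)}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}

\title{Sparsest cuts in rooted graphs:\\ a dichotomy for minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sparsest cut problem with arbitrary demands is NP-hard on series-parallel graphs, but it can be solved in polynomial time on planar graphs whose terminals lie on a constant number of faces. Which restrictions on a graph and its terminals make the problem tractable? We answer this question for all restrictions that are preserved under rooted minors. There are exactly two obstructions, the rooted graphs $K_{2,t}$ and the rooted crossed ladders. The problem is polynomial-time solvable on every class that excludes one member of each family, and NP-hard on every other class.

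The proof has an algorithmic part and a structural part. First, we show that the problem can be solved efficiently whenever the terminal sets cut off by bonds form a family of bounded VC-dimension.

Second, we show that this dimension is large only if one of the two obstructions is present. In particular, we characterize the minor-closed classes of graphs that have polynomially many bonds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a graph $G$ with nonnegative rational edge capacities, a set $R\subseteq V(G)$ of terminals, and a nonnegative rational demand for each pair of terminals. For $S\subseteq V(G)$, write $\overline S:=V(G)\setminus S$. Let $c(S)$ be the total capacity of the edges between $S$ and $\overline S$, and let $D(S)$ be the total demand of the pairs that $S$ separates. The (non-uniform) \emph{sparsest cut problem} is
\begin{equation}\label{eq:SC}
\min\left\{\frac{c(S)}{D(S)} : S\subseteq V(G),\ D(S)>0\right\}. \tag{SC}
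\end{equation}
Its value is at least $1$ if and only if the cut condition for multicommodity flows holds.

Matula \& Shahrokhi~\cite{MS90} proved that \eqref{eq:SC} is NP-hard, and the usual structural restrictions on $G$ do not remove this hardness. With uniform demands the problem is polynomial-time solvable on planar graphs, see Park \& Phillips~\cite{PP93}. With general demands it is NP-hard for pathwidth~$2$, see Chlamt\'a\v{c}, Krauthgamer \& Raghavendra~\cite{CKR10}, and APX-hard for treewidth~$2$, see Gupta, Talwar \& Witmer~\cite{GTW13}. Work on graphs of bounded treewidth~\cite{CKR10,GTW13} and on planar graphs~\cite{CGKL21} has therefore concentrated on approximation.

What does help is to restrict the position of the terminals. If $G$ is planar and all terminals lie on one face, then by the theorem of Okamura \& Seymour~\cite{OS81} the value of \eqref{eq:SC} is that of a linear program. If the terminals lie on a constant number of faces, this equality can fail (see~\cite{KLR19} for bounds on the gap), but the problem remains tractable. The reason is that a bond splits the terminals of each face into at most two intervals. Krauthgamer \& Rika~\cite{KR20} use counts of this kind to compress terminal cuts. The same reasoning works on any fixed surface. We know of no exact algorithms for general demands that go substantially beyond these topological cases.

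Conditions such as ``few faces cover the terminals'' are preserved under rooted minors, and there is an active effort to classify terminal problems over all conditions with this property. Groenland, Nederlof \& Koana~\cite{GNK24} solve the Steiner tree problem in the absence of a rooted $K_4$-minor. Gorsky, Protopapas \& Wiederrecht~\cite{GPW26} describe the structure forced by excluding a rooted planar graph. Bentert, Cavallaro \& Wiederrecht~\cite{BCW26} prove that excluding a rooted planar graph is exactly what makes it tractable to find a cycle through all terminals. For \eqref{eq:SC}, we are not aware of any such classification, proved or conjectured.

\subsection{Main contribution}

We give this classification. A \emph{rooted graph} is a pair $(G,R)$ with $R\subseteq V(G)$, and from now on we call the terminals \emph{roots}. A rooted graph $(H,R_H)$ is a \emph{rooted minor} of $(G,R)$ if $G$ has pairwise disjoint, nonempty, connected \emph{branch sets} $M_v$, $v\in V(H)$, such that some edge joins $M_u$ and $M_v$ whenever $uv\in E(H)$, and $M_v$ contains a root whenever $v\in R_H$. We then say that $(G,R)$ \emph{contains} $(H,R_H)$.

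Two families of rooted graphs matter here.
\begin{itemize}
\item The \emph{rooted $K_{2,t}$} has two \emph{hubs} and $t$ further vertices, each adjacent to both hubs. These $t$ vertices are the roots.
\item The \emph{crossed ladder} $L_t$ has $t$ \emph{layers} $\{a_1,b_1\},\dots,\{a_t,b_t\}$ and all four edges between any two consecutive layers. In the \emph{rooted $L_t$}, the roots are $a_1,\dots,a_t$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of rooted graphs that is closed under taking rooted minors, and consider the instances of \eqref{eq:SC} with $(G,R)\in\mathcal C$.
\begin{enumerate}
\item If, for some $t$, neither the rooted $K_{2,t}$ nor the rooted $L_t$ belongs to $\mathcal C$, then these instances can be solved in polynomial time.
\item Otherwise the problem is NP-hard, even with unit capacities. If $\mathcal C$ contains every rooted $K_{2,t}$, then it is also NP-hard to approximate within some constant factor greater than $1$.
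\end{enumerate}
\end{theorem}

The tractable classes include the topological cases above. They need not have bounded genus or a bounded face cover, and they need not exclude any ordinary minor. Taking $R=V(G)$ gives a statement about ordinary minor-closed classes. Recall that a \emph{bond} is an inclusionwise minimal nonempty edge cut.

\begin{corollary}\label{cor:unrooted}
Let $\mathcal G$ be a minor-closed class of graphs. If $\mathcal G$ excludes $K_{2,t}$ and $L_t$ for some $t$, then the graphs in $\mathcal G$ have polynomially many bonds and \eqref{eq:SC} can be solved in polynomial time on $\mathcal G$. Otherwise $\mathcal G$ contains arbitrarily large graphs with exponentially many bonds, and \eqref{eq:SC} is NP-hard on $\mathcal G$.
\end{corollary}

The degree of the polynomial in Theorem~\ref{thm:main} depends on $t$, and this cannot be avoided.

\begin{proposition}\label{prop:eth}
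Unless the Exponential Time Hypothesis fails, there is no computable function $f$ such that \eqref{eq:SC} can be solved in time $f(t)\,n^{o(t)}$ on $n$-vertex graphs with polynomially bounded integer data that have no $K_{2,t}$-minor and no $L_t$-minor.
\end{proposition}

\subsection{Approach}

Let $G$ be connected. Following Aprile, Fiorini, Joret, Kober, Seweryn, Weltge \& Yuditsky~\cite{AFJ25}, we call $S\subseteq V(G)$ a \emph{docset} if both $S$ and $\overline S$ induce connected subgraphs. We regard the empty set as connected. The bonds of $G$ are the cuts defined by docsets other than $\varnothing$ and $V(G)$.

Some optimal solution of \eqref{eq:SC} is a docset. Once its \emph{trace} $S\cap R$ is known, the demand is fixed and the capacity can be minimized by one minimum cut computation. So it is enough to control the number of traces.

\begin{definition}[shattered set, dimension]
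A set $X\subseteq V(G)$ is \emph{shattered} if for every $Y\subseteq X$ there is a docset $S$ with $S\cap X=Y$. The \emph{dimension} of a connected rooted graph $(G,R)$ is the largest size of a shattered subset of $R$.
\end{definition}

Both obstructions have dimension $t$. In $K_{2,t}$, any set of roots together with one hub is a docset. In $L_t$, any set with exactly one vertex in each layer is a docset. Our main structural result says that there is no other reason for the dimension to be large.

\begin{theorem}\label{thm:structure}
For every $t\in\Z_{\ge1}$ there is an integer $d$ such that every connected rooted graph of dimension at least $d$ contains the rooted $K_{2,t}$ or the rooted $L_t$.
\end{theorem}

The closest earlier result is in~\cite{AFJ25}. Building on work of B\"ohme \& Mohar~\cite{BM02} and on graph minor theory, that paper decomposes $3$-connected rooted graphs with no rooted $K_{2,t}$ along small separations, and shows that docsets have polynomially many traces \emph{within each bag}. We use this decomposition. It cannot bound the number of traces in the whole graph, since $L_t$ has no $K_{2,5}$-minor and yet has $2^t$ traces. Our main work is to understand how traces multiply along a long sequence of small separations.

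\section{Overview}\label{sec:overview}

All graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. We use two standard facts. First, in a connected graph, any two disjoint connected sets can be extended to a docset and its complement, by adding the remaining vertices one at a time. Second, by the Sauer--Shelah lemma~\cite{Sau72,She72}, a family of subsets of an $n$-element set that shatters no set of size $d$ has at most $(n+1)^{d-1}$ members.

\subsection{From bounded dimension to an algorithm}

The algorithmic part of the proof does not involve a decomposition of the graph.

\begin{proposition}\label{prop:algo}
There is an algorithm that solves \eqref{eq:SC} on connected $n$-vertex rooted graphs of dimension less than $d$ using $n^{O(d)}$ minimum cut computations and $f(d)\,n^{O(d)}$ further steps, for some function $f$. The algorithm does not need to be given $d$.
\end{proposition}

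\subsection{Chains of separations}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$.

\begin{definition}[$X$-chain]
Let $X\subseteq V(G)$. An \emph{$X$-chain of length $N$} is a sequence of separations $(A_0,B_0),\dots,(A_N,B_N)$ such that, for each $i\in[N]$, we have $A_{i-1}\subseteq A_i$ and $B_{i-1}\supseteq B_i$, and some vertex of $X$ lies outside $A_{i-1}\cup B_i$. The \emph{order} of the chain is the largest order of its separations.
\end{definition}

Every subsequence of an $X$-chain is again an $X$-chain. The following result is the core of the paper, and it is the only place where crossed ladders appear.

\begin{proposition}\label{prop:chain}
For all $t,\ell\in\Z_{\ge1}$ there is an integer $N$ with the following property. If $G$ is $2$-connected, $X\subseteq V(G)$ is shattered, and $G$ has an $X$-chain of length $N$ and order at most $\ell$, then $(G,X)$ contains the rooted $K_{2,t}$ or the rooted $L_t$.
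\end{proposition}

In the proof we find disjoint paths that run along the chain, and we select many vertices of $X$ that are attached to the same path. Studying such path systems is a standard technique, see for instance~\cite{OOT93,BKMM09}. A docset that alternates on the selected vertices has to cross itself in many disjoint parts of the chain. In each part, a rerouting argument yields either a root that touches two of the paths without lying on them, or a place where the two paths can be exchanged. Many parts of the first kind give $K_{2,t}$, and many of the second kind give $L_t$.

\subsection{The $3$-connected case}

If there is no long chain, then many roots are concentrated in a single bag of a suitable tree-decomposition. Recall that a \emph{tree-decomposition} of $G$ consists of a rooted tree and a \emph{bag} $V_u\subseteq V(G)$ for each node $u$, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The intersections of adjacent bags are the \emph{adhesion sets}. The \emph{weak torso} of $u$ arises from $G[V_u]$ by making $V_u\cap V_v$ a clique for each child $v$ of $u$. We need the following part of the decomposition theorem of~\cite{AFJ25}.

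\begin{theorem}[{\cite[Theorem 2]{AFJ25}}]\label{thm:AFJ}
For every $t\in\Z_{\ge1}$ there is $\ell\in\Z_{\ge1}$ such that every $3$-connected rooted graph $(G,R)$ that does not contain the rooted $K_{2,t}$ has a tree-decomposition with the following properties.
\begin{enumerate}
\item Each adhesion set has at most $\ell$ vertices.
\item For each node $u$, all children $v$ with at most $\ell$ exceptions are leaves with $V_v\cap R\subseteq V_u$.
\item Each node $u$ satisfies one of the following:
\begin{enumerate}
\item $|V_u|\le\ell$;
\item $u$ is a leaf and all roots in $V_u$ lie in the bag of its parent;
\item there is $Z\subseteq V_u$ with $|Z|\le\ell$ such that the weak torso of $u$ minus $Z$ embeds in a surface of Euler genus at most $\ell$, with all faces bounded by cycles, and at most $\ell$ of these cycles cover $(V_u\cap R)\setminus Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

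Together with Proposition~\ref{prop:chain}, this gives Theorem~\ref{thm:structure} for $3$-connected graphs. The general case then follows by reducing along separations of order $1$ and $2$.

\subsection{Outline}

Section~\ref{sec:complexity} contains the algorithm and the hardness results, and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}. We prove Proposition~\ref{prop:chain} in Section~\ref{sec:chains} and Theorem~\ref{thm:structure} in Section~\ref{sec:structure}. Section~\ref{sec:discussion} discusses extensions and what remains open.

\section{Algorithm and hardness}\label{sec:complexity}

\subsection{The algorithm}

We start with a well-known observation.

\begin{lemma}\label{lem:docset}
If $G$ is connected and some demand is positive, then \eqref{eq:SC} has an optimal solution that is a docset.
\end{lemma}

\begin{proof}
Let $\rho$ be the optimal value. Choose an optimal $S$ with as few edges between $S$ and $\overline S$ as possible. Suppose, by symmetry, that $S$ splits into nonempty sets $S_1,S_2$ with no edge between them. Then
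\[
c(S)=c(S_1)+c(S_2)\ge\rho D(S_1)+\rho D(S_2)\ge\rho D(S)=c(S).
\]
Hence $c(S_i)=\rho D(S_i)$ for $i=1,2$. Since $D(S_1)+D(S_2)\ge D(S)>0$, one of the two sets is optimal. As $G$ is connected, its cut has fewer edges than that of $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algo}]
Call a pair of disjoint sets $Y_1,Y_2\subseteq R$ \emph{realizable} if $G$ has disjoint connected sets containing $Y_1$ and $Y_2$, respectively. Equivalently, some docset contains $Y_1$ and avoids $Y_2$. By Robertson \& Seymour~\cite{RS95}, realizability can be decided in time $g(|Y_1|+|Y_2|)\,n^3$ for some function $g$. We test all pairs with $|Y_1|+|Y_2|=1,2,\dots$ until we reach the first $d$ for which no $d$ roots are shattered.

Let $R=\{r_1,\dots,r_k\}$ and $R_i:=\{r_1,\dots,r_i\}$. Let $\mathcal F_i$ be the family of all $Y\subseteq R_i$ such that $(X\cap Y,X\setminus Y)$ is realizable for every $X\subseteq R_i$ with $|X|\le d$. A set of size $d$ that is shattered by $\mathcal F_i$ would also be shattered by docsets. Therefore $|\mathcal F_i|\le(n+1)^{d-1}$. Each member of $\mathcal F_{i+1}$ has the form $Y$ or $Y\cup\{r_{i+1}\}$ with $Y\in\mathcal F_i$. So we can compute $\mathcal F_0,\dots,\mathcal F_k$ one after the other within the stated time.

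For each $Y\in\mathcal F_k$ that separates a positive demand, we compute a set $S$ of minimum capacity with $S\cap R=Y$. We return the sparsest of these sets. Since $\mathcal F_k$ contains the trace of every docset, Lemma~\ref{lem:docset} shows that the output is optimal.
\end{proof}

\subsection{Hardness}

In the reductions, every vertex may be a root. This is no restriction. Contracting one root into each hub of the rooted $K_{2,n+2}$ gives $K_{2,n}$ with all vertices as roots. Similarly, contracting the edges $a_{2i-1}b_{2i}$ and $b_{2i-1}a_{2i}$ of the rooted $L_{2n}$, for all $i\in[n]$, and deleting the edges inside the new layers gives $L_n$ with all vertices as roots.

We write $\operatorname{mc}(H)$ for the size of a maximum cut of a graph $H$. The first reduction is a variant of those in~\cite{MS90,CKR10,GTW13}.

\begin{lemma}\label{lem:hard}
With unit capacities, \eqref{eq:SC} is NP-hard to approximate within some constant factor greater than $1$ on the graphs $K_{2,n}$, and it is NP-hard on the graphs $L_n$.
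\end{lemma}

\begin{proof}
Let $H$ be a cubic graph on $n$ vertices, and identify its vertices with the non-hub vertices of $K_{2,n}$. Put demand $1$ on each edge of $H$ and demand $2n$ between the hubs. A nontrivial docset that does not separate the hubs cuts off a single vertex and has sparsity $2/3$. A docset that separates the hubs has capacity $n$, and its demand is $2n$ plus the size of the cut that it defines in $H$. So the optimal value is $n/(2n+\operatorname{mc}(H))$. We have $\operatorname{mc}(H)\ge3n/4$, and maximum cut is APX-hard on cubic graphs~\cite{AK00}. The first claim follows.

Now let $H$ be any graph on $[n]$ with $m\ge1$ edges. In $L_n$, put demand $1$ on $a_ia_j$ for each $ij\in E(H)$, and demand $K:=nm$ on each pair $a_ib_i$. Let $S$ be a nonempty proper vertex subset that splits exactly $j$ layers. Note that exactly two edges between a split layer and a neighboring layer are cut.

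If $j<n$, fix a layer that is not split, and charge each split layer to the cut edges that lead from it toward the fixed layer. This shows $c(S)\ge2\max\{j,1\}$, where the case $j=0$ is clear. Since $D(S)\le Kj+m$, we get $D(S)/c(S)\le(K+m)/2$.

If $j=n$, then $c(S)=2(n-1)$ and $D(S)$ equals $Kn$ plus the size of a cut of $H$. Every cut of $H$ arises in this way. Here $D(S)/c(S)\ge Kn/(2n-2)>(K+m)/2$. Hence the optimal value is $2(n-1)/(Kn+\operatorname{mc}(H))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:unrooted}, assuming Theorem~\ref{thm:structure}]
Suppose that $\mathcal C$ excludes both obstructions for some $t$. If a positive demand joins two components of $G$, the optimal value is $0$. Otherwise $c$ and $D$ are sums over the components, and we can treat each component separately. Components have bounded dimension by Theorem~\ref{thm:structure}, so Proposition~\ref{prop:algo} applies.

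If there is no such $t$, then one of the two families has infinitely many members in $\mathcal C$. It is then contained in $\mathcal C$, and Lemma~\ref{lem:hard} applies.

For the corollary, let $\mathcal C$ consist of all $(G,R)$ with $G\in\mathcal G$. The upper bound on the number of bonds follows from Theorem~\ref{thm:structure} with $R=V(G)$ and the Sauer--Shelah lemma. Each of $K_{2,t}$ and $L_t$ has at least $2^{t-1}$ bonds for $t\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eth}]
Under the Exponential Time Hypothesis, $k$-cliques in $n$-vertex graphs cannot be detected in time $f(k)\,n^{o(k)}$~\cite{CHKX06}. Let $H$ be a graph on $\{0,\dots,n\}$ with adjacency function $g(x,y)\in\{0,1\}$, and let $3\le k\le n$. For each $\sigma\in\{0,\dots,kn\}$ we build an instance that has value less than $1$ if and only if $H$ has a $k$-clique whose vertices sum to $\sigma$.

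The graph consists of $k$ internally disjoint paths $p,v_{i,1},\dots,v_{i,n},q$, where $i\in[k]$. It has no $K_{2,k+1}$-minor, because its cycle space has dimension $k-1$. It has no $L_4$-minor, because it has no $K_4$-minor while $L_4$ has one.

For $i<j$, put on the pair $v_{i,u}v_{j,w}$ the nonnegative demand
\[
2-g(u,w)+g(u-1,w)+g(u,w-1)-g(u-1,w-1).
\]
A docset that contains $p$ and avoids $q$ contains the first $x_i\in\{0,\dots,n\}$ inner vertices of the $i$th path. The demand it separates between paths $i$ and $j$ equals $2g(x_i,x_j)-4x_ix_j$, up to terms that depend on only one of $x_i,x_j$. Summing over all $i<j$, the separated demand is
\[
2\sum_{i<j}g(x_i,x_j)-2\Big(\sum_i x_i-\sigma\Big)^2+\sum_i\varphi_i(x_i),
\]
where the $\varphi_i$ are polynomially bounded integer functions that are easy to compute.

Give capacity $K+\varphi_i(x)$ to the edge of the $i$th path that follows its first $x$ inner vertices. Choose the polynomially bounded integer $K\ge k$ so that every capacity exceeds the sum of all demands defined so far. Finally, put demand $kK-k(k-1)+1$ on $pq$. A nontrivial docset that does not separate $p$ from $q$ has $c(S)>D(S)$. For the other docsets,
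\[
D(S)-c(S)=1-2\Big(\binom k2-\sum_{i<j}g(x_i,x_j)\Big)-2\Big(\sum_i x_i-\sigma\Big)^2.
\]
This is positive exactly when $x_1,\dots,x_k$ form a clique with sum $\sigma$.
\end{proof}

\section{Long chains of small separations}\label{sec:chains}

In this section we prove Proposition~\ref{prop:chain}. We first collect three lemmas.

\subsection{Three lemmas}

The first lemma says that deleting a few vertices does not scatter the roots of a docset. A similar count is used in~\cite{AFJ25} to deal with apex vertices.

\begin{lemma}\label{lem:few}
Let $(G,R)$ be $2$-connected and assume that it does not contain the rooted $K_{2,t}$. Let $S$ be a docset with $S\ne V(G)$, and let $Z\subseteq V(G)$ with $|Z|\le s$, where $s\ge1$. Then at most $ts^2$ components of $G[S\setminus Z]$ contain a root.
\end{lemma}

\begin{proof}
We may assume that $S\cap Z\ne\varnothing$, since otherwise there is at most one component. Let $C$ be a component that contains a root. It has a neighbor $z\in S\cap Z$. If $C$ also has a neighbor in $\overline S$, assign to it the pair of connected sets $\{z\}$ and $\overline S$. Otherwise all neighbors of $C$ lie in $S\cap Z$, and they separate $C$ from $\overline S$. Then $C$ has a second neighbor $z'$, and we assign to it the pair $\{z\},\{z'\}$.

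There are at most $s+\binom s2\le s^2$ possible pairs. If $t$ components received the same pair, they would form a rooted $K_{2,t}$ with this pair as hubs.
\end{proof}

For a chain, we write $W_i:=A_i\cap B_i$. A chain of length $N$ is \emph{linked} if all $W_i$ have the same size $\ell'$ and there are $\ell'$ disjoint $W_0$--$W_N$ paths.

\begin{lemma}\label{lem:linked}
For all $\ell,N$ there is $N'$ such that every graph with an $X$-chain of length $N'$ and order at most $\ell$ has a linked $X$-chain of length $N$ and order at most $\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The case $\ell=0$ is trivial. Let $N''$ be the value for $\ell-1$ and $N$. Choose $N'$ so that the chain splits into $N''+1$ disjoint groups of $N+1$ consecutive separations.

Consider a group with first member $(A,B)$ and last member $(A',B')$. If $G[B\cap A']$ has $\ell$ disjoint paths from $A\cap B$ to $A'\cap B'$, then each of these paths meets every separator of the group, so the group is a linked chain. Otherwise, by Menger's theorem, $G[B\cap A']$ has a separation $(P,Q)$ of order less than $\ell$ with $A\cap B\subseteq P$ and $A'\cap B'\subseteq Q$. Then $(A\cup P,\,Q\cup B')$ is a separation of $G$ of the same order that lies between $(A,B)$ and $(A',B')$.

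If the second case occurs for all groups, the new separations form an $X$-chain of length $N''$ and order at most $\ell-1$. We conclude by induction.
\end{proof}

Let $P$ be an $a$--$a'$ path and $Q$ a $b$--$b'$ path, disjoint from each other and ordered from $a$ and from $b$, respectively. A \emph{rung} is a path with one end on $P$, the other end on $Q$, and no inner vertex on $P\cup Q$. Two rungs \emph{cross} if one of them has its end strictly earlier on $P$ and strictly later on $Q$ than the other. The third lemma explains where the two obstructions come from.

\begin{lemma}\label{lem:cross}
Let $a,a',b,b'$ be distinct vertices of a graph $H$, and let $x\in V(H)$. Suppose that $H$ has
\begin{itemize}
\item disjoint connected subgraphs $F$ and $Q$ with $a,a',x\in V(F)$ and $b,b'\in V(Q)$, and
\item an $a$--$a'$ path $U$ and an $x$--$b$ path $U'$ that are disjoint from each other.
\end{itemize}
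Then $H$ has an $a$--$a'$ path $P$ and a $b$--$b'$ path $Q$, disjoint from each other, such that one of the following holds:
\begin{enumerate}
\item some connected set contains $x$, is disjoint from $P\cup Q$, and has neighbors on both $P$ and $Q$;
\item there are two disjoint rungs that cross.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F$ and $Q$ so that $F\cup Q$ has as few edges outside $U\cup U'$ as possible and, subject to this, as few edges as possible. Then $Q$ is a $b$--$b'$ path. Moreover, $F$ is a tree, consisting of an $a$--$a'$ path $P$ and a possibly trivial path $P_x$ from $x$ to a vertex $x_0$ of $P$.

An \emph{ear} is a subpath of $U$ or $U'$ of positive length whose ends lie in $F\cup Q$, and which has no inner vertex and no edge in $F\cup Q$. The ends of $U$ and $U'$ lie in $F\cup Q$. So each edge of $U\cup U'$ belongs to $F\cup Q$ or to exactly one ear, and the ears are internally disjoint.

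Suppose that an ear has both ends in $F$. It forms a cycle with a path of $F$. Since $U\cup U'$ is a forest, this cycle has an edge $e\notin E(U\cup U')$, and $e$ belongs to $F$. Adding the ear to $F$ and deleting $e$ contradicts our choice. The same argument applies to $Q$. Hence each ear joins $F$ to $Q$.

If an ear has an end in $P_x-x_0$, then $P_x-x_0$ together with the interior of this ear is a set as in~(i). So assume that no ear has such an end. Then all ears are rungs, and $U'$ begins by following $P_x$ to $x_0$. In particular, $x_0\notin V(U)$, so $x_0$ is an inner vertex of $P$. Both $U$ and the $x_0$--$b$ subpath of $U'$ lie in the graph $J$ formed by $P$, $Q$ and the ears.

Suppose that no two ears cross. Then $J$ can be drawn in a rectangle with $P$ as the top side, $Q$ as the bottom side, and $a,b$ as the left corners. The vertices $a,x_0,a',b$ appear in this cyclic order on the boundary, so $U$ and $U'$ intersect, a contradiction. Thus two ears cross. Their four ends are distinct, so they are disjoint, and (ii) holds.
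\end{proof}

\subsection{Proof of Proposition~\ref{prop:chain}}

Assume that $(G,X)$ does not contain the rooted $K_{2,t}$. We will find the rooted $L_t$. Put
\[
\gamma:=4t\ell^2,\qquad \beta:=2(2\gamma+1)^{\ell+1},\qquad N_0:=2t(\beta+10\ell+3)+3.
\]

\subsubsection*{Making the chain homogeneous}

By Lemma~\ref{lem:linked}, we may start with a linked $X$-chain that is as long as we wish. We call the disjoint paths $P_1,P_2,\dots$ that link it the \emph{lines}. There are at most $\ell$ of them. Each line $P_h$ meets each $W_i$ in exactly one vertex $v^i_h$. Before this vertex it runs in $A_i\setminus B_i$, and afterwards in $B_i\setminus A_i$.

For $i<j$, define the \emph{window}
\[
G_{ij}:=G[B_i\cap A_j]-(W_i\cap W_j).
\]
Its \emph{length} is $j-i$, and its \emph{interior} is $V(G)\setminus(A_i\cup B_j)$. If $v^i_h\ne v^j_h$, then $P_h$ meets $G_{ij}$ precisely in its subpath between these two vertices. We say that a vertex $x$ of the interior is \emph{attached} to $P_h$ if $G_{ij}$ has a possibly trivial path from $x$ to $P_h$ in which only the last vertex lies on a line.

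The \emph{type} of the pair $(i,j)$ records the following data:
\begin{enumerate}
\item the set of all $h$ with $v^i_h=v^j_h$;
\item the graph on the remaining indices in which $h$ and $h'$ are adjacent if $G_{ij}$ has a $P_h$--$P_{h'}$ path with no inner vertex on a line;
\item the set of all $h$ such that some vertex of $X$ in the interior of $G_{ij}$ is attached to $P_h$.
\end{enumerate}
The number of types is bounded in terms of $\ell$. By Ramsey's theorem we may pass to a subsequence, again indexed by $0,\dots,N_0$, in which all pairs have the same type.

Now $Z:=W_i\cap W_j$ does not depend on $i<j$. We discard the lines listed in~(i), and denote the graph in~(ii) by $\Gamma$. Two windows $G_{ij}$ and $G_{i'j'}$ are disjoint if $j<i'$, and they share exactly the vertices of $W_j\setminus Z$ if $j=i'$.

Suppose that the set in~(iii) is empty. For each $i\in[N_0]$, take a vertex of $X$ in the interior of $G_{i-1,i}$, and let $C_i$ be its component in this window. Then $C_i$ meets no line. So it lies in the interior and is a component of $G-Z$. These components are distinct, and each has two neighbors in $Z$, because $G$ is $2$-connected. Since $N_0\ge t\ell^2$, some $t$ of them have two common neighbors. This gives the rooted $K_{2,t}$, a contradiction.

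So we may assume that the set in~(iii) contains the index $1$. For each $i\in[N_0]$, fix $x_i\in X$ in the interior of $G_{i-1,i}$ and a path $J_i$ in this window that attaches $x_i$ to $P_1$. Let $\Gamma_1$ be the component of $\Gamma$ that contains $1$. If a connected subgraph of a window $G_{ij}$ contains one of $x_{i+1},\dots,x_j$, then every line that it meets has its index in $\Gamma_1$. This is because the pair $(i,j)$ has the graph $\Gamma$ in its type.

\subsubsection*{Changing lines}

\begin{claim}\label{claim:tokens}
Let $I,I'\subseteq V(\Gamma_1)$ with $|I|=|I'|\le2$, and let $j=i+5\ell\le N_0$. Then $G_{ij}$ has $|I|$ disjoint paths from $\{v^i_h:h\in I\}$ to $\{v^j_h:h\in I'\}$ that meet $W_i\cup W_j$ only in their ends.
\end{claim}

\begin{proof}
Place a token on each vertex of $I$. A \emph{move} slides a token to an adjacent unoccupied vertex of $\Gamma_1$. Let $u\in I\setminus I'$ and $w\in I'\setminus I$, and take a $u$--$w$ path in $\Gamma_1$. If no other token lies on this path, slide the token from $u$ to $w$. Otherwise, first slide the other token to $w$, and then slide the token from $u$ to the place that has become free. In both cases, fewer than $\ell$ moves replace $I$ by $(I\setminus\{u\})\cup\{w\}$. So at most $2\ell$ moves turn $I$ into $I'$.

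Split $G_{ij}$ into $5\ell$ windows of length $1$, and carry out the $s$th move in the $(2s)$th window. To move a token from $h$ to $h'$, follow $P_h$, then a $P_h$--$P_{h'}$ path as in~(ii), and then $P_{h'}$. Everywhere else, each token follows its current line. The windows used for moves are pairwise disjoint, and neither the first nor the last window is used for a move. Hence the resulting paths are as required.
\end{proof}

\subsubsection*{An alternating docset}

Since $X$ is shattered, there is a docset $S$ such that $x_i\in S$ exactly when $i$ is odd. A \emph{piece} of a window $G_{ij}$ is a component of its subgraph induced by $S$ or of its subgraph induced by $\overline S$. A piece is \emph{spanning} if it meets both $W_i$ and $W_j$. It is \emph{marked} if it contains one of $x_{i+1},\dots,x_j$. The window is \emph{good} if it has a marked spanning piece in $S$ and also one in $\overline S$.

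\begin{claim}\label{claim:good}
Every window of length $\beta$ contains a good window.
\end{claim}

\begin{proof}
Let $\nu(G_{ij})$ be the number of spanning pieces of $G_{ij}$. Then $0\le\nu(G_{ij})\le\ell$. We show that a window $G_{ij}$ of length $2(2\gamma+1)^s$, $s\ge1$, that is not good contains a window of length $2(2\gamma+1)^{s-1}$ with a larger value of $\nu$. As $\nu$ cannot increase $\ell+1$ times, this proves the claim.

By symmetry, assume that no marked piece in $S$ is spanning. Apply Lemma~\ref{lem:few} to the set $W_i\cup W_j$. A component of $G[S\setminus(W_i\cup W_j)]$ that meets the interior of $G_{ij}$ lies within one piece. So at most $\gamma$ pieces in $S$ are marked.

Split $G_{ij}$ into $2\gamma+1$ windows of equal length. Each has length at least $2$, so its interior contains some $x_m\in S$. Among the $\gamma+1$ odd-numbered windows, two contain such vertices from the same piece $C$. Let $G_{i'j'}$ be one of the windows strictly between these two.

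The piece $C$, as well as each spanning piece of $G_{ij}$, has a vertex in $A_{i'}$ and a vertex in $B_{j'}$. So it contains a $W_{i'}$--$W_{j'}$ path in $G_{i'j'}$, and therefore a spanning piece of $G_{i'j'}$. Since $C$ is not spanning in $G_{ij}$, we get $\nu(G_{i'j'})>\nu(G_{ij})$.
\end{proof}

The two pieces of a good window meet different lines, and both of these lines have their index in $\Gamma_1$. Hence $\Gamma_1$ has a second vertex, say $2$.

\begin{claim}\label{claim:block}
Every window of length $\beta+10\ell$ contains a window $H$ in which the conclusion of Lemma~\ref{lem:cross} holds. Here $x$ is a vertex of $X$, the vertices $a,a'$ are the first and last vertex of $P_1$ in $H$, and $b,b'$ are the first and last vertex of $P_2$ in $H$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:good}, there is a good window $G_{ij}$ such that $H:=G_{i-5\ell,\,j+5\ell}$ lies in the given window. Let $C$ and $C'$ be marked spanning pieces of $G_{ij}$, one in $S$ and one in $\overline S$. By Claim~\ref{claim:tokens}, we can extend them by two disjoint paths in $G_{i-5\ell,\,i}$ so that one reaches $a$ and the other reaches $b$. Name them so that $C$ reaches $a$. Using Claim~\ref{claim:tokens} with a single token, extend $C$ by a path in $G_{j,\,j+5\ell}$ to $a'$. The extended sets are connected and disjoint.

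Let $x:=x_m$ be a vertex that marks $C'$. The first extended set contains an $a$--$a'$ path $U$, and the second contains an $x$--$b$ path $U'$. Finally, $F:=(P_1\cap H)\cup J_m$ and $Q:=P_2\cap H$ are disjoint and connected. So Lemma~\ref{lem:cross} applies.
\end{proof}

\subsubsection*{Assembling the minor}

By the choice of $N_0$, the chain consists of $2t$ windows of length $\beta+10\ell$ and $2t+1$ \emph{gaps} of length $3$, in alternating order. Apply Claim~\ref{claim:block} to each of these $2t$ windows. We obtain pairwise disjoint windows $H_1,\dots,H_{2t}$. In each of them, replace $P_1$ and $P_2$ by the paths $P$ and $Q$ from Lemma~\ref{lem:cross}. The new paths have the same ends as the subpaths they replace, so we get two disjoint paths $P_1'$ and $P_2'$.

If outcome~(i) of Lemma~\ref{lem:cross} occurred in $t$ of the windows, we would have the rooted $K_{2,t}$ with hubs $P_1'$ and $P_2'$. Hence we can select $t-1$ windows with outcome~(ii). In each of them, delete one edge of $P_1'$ and one edge of $P_2'$ between the ends of the two crossing rungs. This cuts $P_1'$ into paths $\alpha_1,\dots,\alpha_t$ and $P_2'$ into paths $\alpha'_1,\dots,\alpha'_t$.

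The deleted edges join $\alpha_s$ to $\alpha_{s+1}$ and $\alpha'_s$ to $\alpha'_{s+1}$. The rungs join $\alpha_s$ to $\alpha'_{s+1}$ and $\alpha'_s$ to $\alpha_{s+1}$. Adding the interior of each rung to one of the two paths that it joins gives branch sets for $L_t$.

It remains to supply the roots. Each $\alpha_s$ passes through some gap. The middle window $G_{m-1,m}$ of this gap is disjoint from $H_1,\dots,H_{2t}$. Adding $J_m$ to the branch set of $\alpha_s$ puts the root $x_m$ into it. So $(G,X)$ contains the rooted $L_t$, and Proposition~\ref{prop:chain} is proved. \qed

\section{Proof of the structural theorem}\label{sec:structure}

Fix $t$. In this section, a rooted graph is \emph{$t$-free} if it contains neither the rooted $K_{2,t}$ nor the rooted $L_t$. We bound the dimension of $t$-free rooted graphs, first if they are $3$-connected, then if they are $2$-connected, and finally in general. Since roots may be dropped, we can always assume that the set of roots is itself shattered.

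\subsection{Long chains or heavy nodes}

Consider a tree-decomposition of $G$ and a set $X\subseteq V(G)$. For a node $u$, let $X_u$ be the set of vertices of $X$ that occur only in bags of the subtree rooted at $u$. The \emph{load} of $u$ is $|X\cap V_u|$ plus the number of children $v$ of $u$ with $X_v\ne\varnothing$.

\begin{lemma}\label{lem:tree}
Suppose that all adhesion sets have size at most $\ell$, all loads are at most $M\ge1$, and $|X|\ge(M(\ell+2))^N$. Then $G$ has an $X$-chain of length $N$ and order at most $\ell$.
\end{lemma}

\begin{proof}
For a node $u$, let $B_u$ be the union of the bags in the subtree rooted at $u$, and let $A_u$ be the union of the other bags. Then $(A_u,B_u)$ is a separation of order at most $\ell$, and $X_u=X\setminus A_u$. By the bound on the loads, if $|X_u|>M$, then $u$ has a child $v$ with $|X_v|\ge|X_u|/M$.

Let $|X_u|\ge M(\ell+2)$. Starting at $u$, move repeatedly to a child $v$ with $|X_v|$ maximum, and stop at the first node $w$ with $|X_w|\le|X_u|/(\ell+2)$. Then $|X_w|\ge|X_u|/(M(\ell+2))\ge1$, and so $|X_u\setminus X_w|>\ell$. At most $\ell$ vertices of $X\setminus X_w$ lie in $B_w$. Hence some vertex of $X$ lies outside $A_u\cup B_w$. We obtain the chain by repeating this step $N$ times, starting at the root of the tree.
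\end{proof}

\subsection{The $3$-connected case}

The last step of the next proof, which uses $K_{3,2m}$, is taken from~\cite{AFJ25}.

\begin{lemma}\label{lem:3conn}
There is an integer $d_3\ge4$, depending only on $t$, such that every $3$-connected $t$-free rooted graph has dimension less than $d_3$.
\end{lemma}

\begin{proof}
Let $(G,X)$ be $3$-connected and $t$-free, with $X$ shattered. Take $\ell$ and the tree-decomposition from Theorem~\ref{thm:AFJ}. Put $\gamma:=4t\ell^2$, $m:=\ell+2$ and $q:=m\gamma^2$. If $X$ is large enough, then Proposition~\ref{prop:chain} and Lemma~\ref{lem:tree} yield a node $u$ with load greater than $3\ell+2q\ell$.

At most $\ell$ children $v$ of $u$ have $X_v\ne\varnothing$, so $|X\cap V_u|>2\ell+2q\ell$. This rules out cases (a) and (b) of Theorem~\ref{thm:AFJ}. Let $Z$ be as in case~(c), and let $H$ be the embedded graph. Let $Z'$ be the union of $Z$ and the adhesion set between $u$ and its parent, if there is a parent. Then $|Z'|\le2\ell$. So some facial cycle of $H$ contains vertices $x_1,\dots,x_{2q}\in X\setminus Z'$, in this cyclic order.

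Choose a docset $S$ with $x_i\in S$ exactly when $i$ is odd. By Lemma~\ref{lem:few}, at most $\gamma$ components of $G[S\setminus Z']$ contain a root, and the same holds for $\overline S$. Hence there are a component $C$ of $G[S\setminus Z']$ and a component $C'$ of $G[\overline S\setminus Z']$ such that $x_{2i-1}\in C$ and $x_{2i}\in C'$ for $m$ values of $i$.

The set $C\cap V_u$ is connected in $H$. Indeed, consider a path in $C$ between two vertices of $V_u$. It avoids $Z'$, so it can leave $V_u$ only toward a child of $u$. It then returns through the same adhesion set, which is a clique in the weak torso. The same holds for $C'\cap V_u$.

We now have two disjoint connected subgraphs of $H$ that alternate on $2m$ vertices of a facial cycle. Inside the face, add a new vertex for each of the $2m$ cyclically consecutive pairs and join it to both members of the pair. Then add one more vertex and join it to these $2m$ new vertices. The resulting embedded graph has a $K_{3,2m}$-minor. Euler's formula for bipartite graphs gives $6m\le2(2m+3)-4+2\ell$. This means $m\le\ell+1$, a contradiction.
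\end{proof}

\subsection{Separations of order $2$}

We use Tutte's theorem~\cite{Tut66} that every $2$-connected graph has a tree-decomposition with adhesion sets of size $2$ in which each torso is $3$-connected or a cycle. The \emph{torso} of $u$ arises from $G[V_u]$ by making all adhesion sets at $u$ cliques. Since $G$ is $2$-connected and each bag has at least three vertices, the adhesion sets at $u$ are exactly the neighborhoods of the components of $G-V_u$.

\begin{lemma}\label{lem:2conn}
There is an integer $d_2\ge4$, depending only on $t$, such that every $2$-connected $t$-free rooted graph has dimension less than $d_2$.
\end{lemma}

\begin{proof}
Choose $M\ge4$ with $2^M-2M-2>(M+1)^{d_3+t-2}$. Let $(G,X)$ be $2$-connected and $t$-free, with $X$ shattered and sufficiently large. By Proposition~\ref{prop:chain} and Lemma~\ref{lem:tree}, Tutte's decomposition has a node $u$ with load greater than $M$. So there is a set $X'\subseteq X$ of size $M$ such that the vertices $x\in X'\setminus V_u$ lie in pairwise distinct components $C_x$ of $G-V_u$.

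For $x\in X'\cap V_u$, let $\pi(x):=x$. For $x\in X'\setminus V_u$, let $\pi(x)$ be one of the two neighbors of $C_x$. Contract each component of $G-V_u$ into one of its neighbors, choosing $\pi(x)$ for $C_x$. This shows that the torso $H$ of $u$, with roots $\pi(X')$, is a rooted minor of $(G,X)$. Its dimension is less than $d_3$, by Lemma~\ref{lem:3conn} or because a cycle has no shattered set of size $4$. Hence the docsets of $H$ have at most $(M+1)^{d_3-1}$ traces on $\pi(X')$.

Let $Y\subseteq X'$ with $2\le|Y|\le M-2$, and let $S$ be a docset of $G$ with $S\cap X'=Y$. Then $S\cap V_u$ is a docset of $H$. Let $I$ be the set of all $x\in X'$ that $S$ separates from $\pi(x)$. We claim that $|I|<t$.

Consider $x\in I$. The side of $S$ that contains $x$ also contains another vertex of $X'$, so it contains a neighbor of $C_x$. The other side contains $\pi(x)$. Thus each of $S$ and $\overline S$ contains exactly one neighbor of $C_x$. It follows that both sets remain connected when all $C_x$ with $x\in I$ are removed. What remains of them can serve as the hubs of a rooted $K_{2,|I|}$ whose other branch sets are the $C_x$. This proves the claim.

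The set $Y$ is determined by $I$ and by the trace of $S\cap V_u$ on $\pi(X')$. There are $2^M-2M-2$ choices for $Y$, and at most $(M+1)^{t-1}$ choices for $I$. This contradicts the choice of $M$.
\end{proof}

\subsection{Separations of order $1$}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We show that $d:=d_2$ works. Otherwise, choose a connected $t$-free $(G,X)$ with $X$ shattered, $|X|=d$, and $|V(G)|$ minimum. By Lemma~\ref{lem:2conn}, $G$ has a cut vertex $v$.

Partition $V(G)$ into $\{v\}$ and the components of $G-v$. A connected set that meets two of these parts contains $v$. Suppose that every part contains at most $d-2$ roots. Since $d\ge4$, we can then find two disjoint pairs of roots, each of which meets two parts. No docset contains one pair and avoids the other, a contradiction. So some component $C$ of $G-v$ contains all roots but at most one.

Contract the connected set $V(G)\setminus C$ into $v$. We get a smaller connected $t$-free rooted graph with $d$ roots, and it suffices to show that these roots are shattered. Consider a bipartition of $X$ into two nonempty sets, and a docset $S$ of $G$ that induces it. We may assume that $v\in S$. Then $\overline S$ lies in one component of $G-v$. If this component is $C$, the image of $S$ is a docset that induces the corresponding bipartition. If not, the bipartition separates the single root outside $C$ from all the others. After the contraction, this bipartition is induced by the docset $\{v\}$.
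\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that, on classes closed under rooted minors, three properties are equivalent if $\mathrm{P}\ne\mathrm{NP}$: sparsest cuts can be found in polynomial time, docsets have polynomially many traces on the roots, and the class excludes a rooted $K_{2,t}$ and a rooted crossed ladder.

Neither obstruction can be dropped. The graph $K_{2,t}$ has no $K_4$-minor, and hence no $L_4$-minor. Conversely, $L_t$ has no $K_{2,5}$-minor. To see this, note that the branch set of each hub meets an interval of layers. If the two intervals intersect, the hubs fill all common layers, and each other branch set must meet one of the two layers next to these. If the intervals are disjoint, each other branch set must meet the last layer of the earlier interval or the layer after it. In both cases there is room for at most four such sets.

The algorithm uses the demands only through Lemma~\ref{lem:docset} and through the fact that $D(S)$ depends only on $S\cap R$. It therefore also applies when capacities and demands are directed, with $c(S)$ and $D(S)$ counting what leaves $S$. In that case the proof of Lemma~\ref{lem:docset} is run once for $S$ and once for $\overline S$. Rescaling the demands in Lemma~\ref{lem:hard} also shows that testing the cut condition obeys the same dichotomy, with coNP-completeness on the hard side.

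We leave two questions open. First, our bound on $d$ in Theorem~\ref{thm:structure} relies on Ramsey's theorem and, through Theorem~\ref{thm:AFJ}, on graph minor theory. It is far from the linear lower bound on the exponent in Proposition~\ref{prop:eth}. Can $d$ be taken to be polynomial, or even linear, in $t$? Proposition~\ref{prop:algo} would benefit from any such improvement without change.

Second, our reduction for crossed ladders proves only NP-hardness, while the one for $K_{2,t}$ also rules out an approximation scheme. We do not know whether \eqref{eq:SC} has a polynomial-time approximation scheme on every class that excludes a rooted $K_{2,t}$.

\end{document}
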